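\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,array,longtable,pdflscape}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf g}
\newcommand{\gn}{\mf g^\natural}
\newcommand{\W}{\mathscr W}
\newcommand{\A}{\mathscr A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcolumntype{M}{>{$}l<{$}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{Pro}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[theorem]{Remark}

\title{Conformal and collapsing levels of $\W$-algebras of exceptional type}
\author{Claude}
\date{Autonomous unpublished manuscript}

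\begin{document}
\begin{abstract}
We give a necessary and sufficient condition for the affine subalgebra of a simple $\W$-algebra to be conformally embedded, valid for every simple Lie algebra and every nilpotent element. Combining it with new tests for the survival of a generator in the simple quotient, we determine all non-critical conformal levels and all non-critical collapsing levels, admissible or not, for all nilpotent orbits of $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\g$ be a simple Lie algebra, $f\in\g$ a nonzero nilpotent element, and $\gn$ the centralizer of an $\mf{sl}_2$-triple through $f$. We parametrize the level $k\in\C$ by
\[\ka=k+h^\vee,\qquad \ka\neq0.\]
Let $\W_k=\W_k(\g,f)$ be the simple quotient of the $\W$-algebra $\W^k=\W^k(\g,f)$, and let $\A\subset\W_k$ be the subalgebra generated by the currents of $\gn$. The level is \emph{conformal} if $\A$ contains the conformal vector, and \emph{collapsing} if $\A=\W_k$.

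The main criterion of Adamovi\'c, Arakawa, Creutzig, Linshaw, Moreau, M\"oseneder Frajria and Papi \cite[Criterion 2.4, Proposition 3.4]{A+} involves, for $\W$-algebras, three conditions:
\begin{itemize}
\item[(C)] $\W^k$ and its affine subalgebra have the same central charge;
\item[(D)] the commutant of the affine subalgebra is one-dimensional in weight two;
\item[(E)] no generator of weight $>1$ has conformal weight equal to its Sugawara weight.
\end{itemize}
Conditions (C) and (D) make $k$ conformal, and all three make it collapsing. This leaves two gaps. First, (D) fails for 72 of the 152 nonzero orbits of exceptional type. Second, when (E) fails the level may or may not be collapsing. We close both gaps in the exceptional types.

\subsection{Results}
In Criterion~\ref{crit} we write down an explicit linear form $\Psi$, built from traces on $\g$, whose vanishing is equivalent to conformality. It applies to all pairs $(\g,f)$, and it reduces to (C) when (D) holds. It is the starting point for our main result.

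\begin{theorem}\label{main}
Let $\g$ be of exceptional type, $f\ne0$ any nilpotent element and $k\ne-h^\vee$ any complex number.
\begin{enumerate}
\item The level $k$ is conformal if and only if $\ka$ appears in the row of $f$ in Table~1 or Table~3.
\item It is collapsing if and only if $\ka$ appears there in the column {\sf CL}.
\end{enumerate}
\end{theorem}

Call a generator of weight $>1$ \emph{resonant} if its conformal weight equals its Sugawara weight and the currents in the kernel of the level act trivially on it. The classification shows that (E), read in this way, is almost necessary.

\begin{theorem}\label{five}
In the exceptional types, a conformal level is collapsing if and only if there is no resonant generator or $(\g,f,\ka)$ is one of
\begin{gather*}
(E_6,2A_2,3),\qquad (E_6,A_2+2A_1,5),\qquad (E_7,A_3+A_2+A_1,19/4),\\
(E_8,A_4+A_2,7),\qquad (E_8,E_7(a_2),8/3).
\end{gather*}
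\end{theorem}

Theorem~\ref{main} contains the isomorphisms
\[\W_{-6}(F_4,F_4(a_3))\cong\C,\qquad \W_{-6}(F_4,C_3(a_1))\cong L_{-1/2}(\mf{sl}_2)\]
conjectured in \cite[\S5.3]{A+}. It also shows that $\W_{-24}(E_8,E_8(a_7))$ and $\W_{-12+9/4}(E_6,D_5(a_1))$ are trivial, whereas $\W_{-10}(E_6,E_6(a_3))$ is not, although its central charge is zero.

\subsection{History, motivation and outlook}
The minimal orbits were settled in \cite{AKMPP}. Many admissible collapsing levels were found in \cite{AEM} from the asymptotics of characters. Type $G_2$ was completed in \cite{A+}, with the help of the operator products computed in \cite{Fa}. Further collapsing results occur in the recent papers \cite{ADS,KMP26}. So many entries of our tables are known. What is new is that the list is complete and that every entry is decided.

Several of our tools have earlier sources. Testing conformality against the invariant form, and Lemma~\ref{basic}(ii), come from \cite{AMP23}. Proposition~\ref{stage} is suggested by reduction by stages \cite{GJ} and by the example of $\mf{sl}_6$ in \cite[\S6]{A+}, though its proof uses no reduction by stages. Proposition~\ref{low}(i) extends a phenomenon found in \cite{AKMPP} for minimal orbits. In \cite{AMP26}, collapsing is excluded for hook and rectangular orbits of type $A$ by computing the pairing of two generators exactly. We use the same pairing, but we show that it is nonzero without computing it, either by counting its zeros or by an $\ell$-adic estimate.

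We do not treat Lie superalgebras, the critical level, or the conjectures of \cite{A+} on associated varieties.

\section{Necessary and sufficient conditions for conformal embeddings}
\subsection{Assumptions}\label{setup}
In this section $\g$ is any simple Lie algebra, with the invariant form $(\,|\,)$ for which long roots have squared length $2$. Let $\mf s=\langle e,h,f\rangle$ be an $\mf{sl}_2$-triple, $x=h/2$, and let $\g_j$ be the $j$-eigenspace of $\ad x$. With $V_n$ the simple $\mf s$-module of dimension $n$, write
\[\g=\bigoplus_{n\ge1}R_n\otimes V_n,\qquad R_1=\gn=\mf z\oplus\bigoplus_s\gn_s,\]
where $\mf z$ is the center and the $\gn_s$ are simple. By \cite[Theorems 2.1, 4.1]{KW04}, $\W^k$ is freely generated by a copy of the $\gn$-module $R_n$ in weight $(n+1)/2$ for each $n$. The level $k^\natural$ of the currents is
\begin{equation}\label{level}
\ka^\natural(a,b)=\ka(a|b)-\tfrac12\sum_{n\ge2}\tr_{R_n}(ab)
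\end{equation}
minus half the Killing form of $\gn$. On $\gn_s$ the form $\ka^\natural$ is $\ka_s$ times the normalized form, where $\ka_s=k_s^\natural+h_s^\vee$. The currents are primary for the conformal vector $\omega$, so $\W^k$ has an invariant bilinear form whose radical is the maximal ideal $N$ \cite{KMP22}. The currents lying in $N$ are those of $\mf k=\ker k^\natural$.

Call $k$ \emph{regular} if all $\ka_s$ are nonzero. In that case choose a complement $\mf z'$ of $\mf z\cap\mf k$ in $\mf z$, and let $\omega^\natural$ be the Sugawara vector of $\mf z'\oplus\bigoplus\gn_s$. Modulo $N$ it does not depend on $\mf z'$. Put $\omega'=\omega-\omega^\natural$. The modes of $\omega,\omega^\natural,\omega'$ are denoted $L_n,L^\natural_n,L'_n$. Summing the formula \cite[(2.3)]{KW04} for the central charge over each $V_n$, we find that the central charges of $\omega$ and $\omega^\natural$ differ by
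\begin{equation}\label{cc}
c'(\g,f)=\sum_{n\ge2}\frac{3n^2-1}{2}\dim R_n-12\ka(x|x)-\frac{h^\vee\dim\g}{\ka}
+\sum_s\frac{h_s^\vee\dim\gn_s}{\ka_s}+\dim(\mf z\cap\mf k).
\end{equation}
For a simple $\gn/\mf k$-module $R$ with central character $\mu_0$ and highest weights $\mu_s$, put
\[h_R=\tfrac12|\mu_0|^2+\sum_s\frac{(\mu_s,\mu_s+2\rho_s)}{2\ka_s},\]
where $|\mu_0|^2$ is taken with the form dual to $k^\natural|_{\mf z'}$. A simple submodule $R\subset R_n$, $n\ge2$, is \emph{resonant} if $\mf kR=0$ and $h_R=(n+1)/2$.

\begin{Lem}\label{basic}
{\rm(i)} The level $k$ is conformal if and only if it is regular and $\omega'\in N$.

{\rm(ii)} Let $k$ be conformal but not collapsing. Then the lowest weight space of $\W_k/\A$ is spanned by the images of resonant generators.
\end{Lem}
\begin{proof}
(i) If $\omega\in\A$, it is the image of a $\gn$-invariant vector of weight two of the universal affine algebra. If $\ka_s=0$, such a vector commutes with the currents of $\gn_s$. This is impossible, because these currents are nonzero in $\W_k$. So $k$ is regular. In $\W_k$ the vector $\omega'$ commutes with $\A$, which contains $\omega$. Hence $2\omega'=L_0\omega'=0$. The converse is clear.

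(ii) Let $\Delta$ be the lowest weight. Products and derivatives of generators of weight $<\Delta$ lie in $\A$, so the lowest weight space is a quotient of $R_{2\Delta-1}$. It is killed by $\mf k$ and by the positive modes of the currents. Thus $L_0=L_0^\natural$ acts by $h_R$ on each constituent $R$.
\end{proof}

\subsection{Main criterion}
Put $U=\g_{1/2}$ and
\[\mf i=\mf i(f)=\{v\in\g_{-1}:[f,v]=0,\ [\gn,v]=0\}.\]
This space contains $f$. Condition (D) says that $\dim\mf i=1$ \cite[Lemma 3.2]{A+}. Recall the orthogonal decomposition $\g_0=\gn\oplus[f,\g_1]$. For $v\in\mf i$ define $Q_v\in\End\g_0$, $m_v\in\End U$ and $B_v\in\End\gn$ by
\begin{gather*}
Q_v|_{\gn}=0,\qquad Q_v[f,b]=[v,b]\quad(b\in\g_1),\qquad [f,m_vu]=[v,u]\quad(u\in U),\\
2(B_va|b)=\tr_{\g_0}(Q_v\ad a\ad b)+\tr_U(m_v\ad a\ad b).
\end{gather*}
Define $\Omega\in\End\g_0$ and $\eta\in\g_0$ by
\[(\Omega a|b)=\tr_{\g_0\oplus U}(\ad a\ad b),\qquad (\eta|a)=\ka(x|a)-\tfrac12\tr_{\g_{>0}}(\ad a).\]
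For regular $k$, let $K\in\End\gn$ act by $k_s^\natural/\ka_s$ on $\gn_s$, by $1$ on $\mf z'$ and by $0$ on $\mf z\cap\mf k$. Set
\begin{equation}\label{Psi}
\Psi(v)=\tr_{\g_0}\bigl(Q_v(\ka-\tfrac12\Omega)\bigr)-12(\eta|Q_v\eta)-\tr_U(\ad Q_v\eta)-\tr_{\gn}(KB_v).
\end{equation}

\begin{criterion}\label{crit}
The level $k$ is conformal if and only if it is regular and $\Psi=0$ on $\mf i$. The form $\Psi$ is invariant under the centralizer of $\mf s$ in the adjoint group, and $\Psi(f)=\ka\,c'(\g,f)$.
\end{criterion}

\begin{proof}
\emph{Step 1: the complex.} By \cite[\S4]{KW04}, $\W^k$ is the kernel of an odd derivation $d$ on the ghost number zero part of a vertex superalgebra $C$. The algebra $C$ is freely generated by even fields $J^a$ $(a\in\g_{\le0})$ and $\Phi_u$ $(u\in U)$, and by odd ghosts $\varphi_w$ $(w\in\g_{<0})$. The nonzero brackets are
\[[J^a{}_\lambda J^b]=J^{[a,b]}+\lambda\tau(a,b),\quad [J^a{}_\lambda\varphi_w]=\varphi_{[a,w]},\quad
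[\Phi_u{}_\lambda\Phi_{u'}]=\langle u,u'\rangle:=(f|[u,u']).\]
Here $\tau$ is supported on $\g_0$, where $\tau(a,b)=\ka(a|b)-\frac12\tr_{\g_0}(\ad a\ad b)$. The generators are primary, except that $L_1J^a=-2(\eta|a)$ for $a\in\g_0$.

Let $a_i,a^i$ be dual bases of $\g_0$, and let $u_\beta,u^\beta$ be homogeneous dual bases of $\g_{>0},\g_{<0}$. For $E\in\End U$ put
\[\xi(E)=\sum_{u_\beta\in U}\varphi_{u^\beta}\Phi_{Eu_\beta},\qquad \xi'(E)=\sum_{u_\beta\in U}\varphi_{u^\beta}\partial\Phi_{Eu_\beta},\qquad\xi=\xi(1).\]
Then $d=d_0+\xi_{(0)}+(\varphi_f)_{(0)}$. The derivation $d_0$ kills $\Phi_u$ and $J^a$ for $a\in\g_0$, and it is the Chevalley--Eilenberg differential on the ghosts. For $w\in\g_{<0}$, by \cite[(2.6)]{KW04},
\begin{equation}\label{d0}
d_0J^w=-\sum_{[w,u_\beta]\in\g_{\le0}}{:}\varphi_{u^\beta}J^{[w,u_\beta]}{:}+\ka\,\partial\varphi_w+\partial\varphi_{w'},
\end{equation}
with $w'$ independent of $\ka$. For $w\in\g_{-1/2}$ the same formula gives, after reordering,
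\begin{equation}\label{dhalf}
d_0J^w=\ka\,\partial\varphi_w-\sum_iJ^{a_i}_{(-1)}\varphi_{[a^i,w]}.
\end{equation}
Indeed, the coefficient of $\partial\varphi_{u^\beta}$ becomes $k(w|u_\beta)+\sum_{j\ge0}t_j$, where $t_j=\tr_{\g_j}(\ad w\ad u_\beta)$. Since $t_j=t_{-j-1/2}$, the sum is half the Killing form.

We grade $C$ by the eigenvalue of $\ad x$ on the labels of $J$ and $\varphi$, giving $\Phi$ the $x$-weight $0$. The three parts of $d$ have $x$-weights $0,-\frac12,-1$.

\emph{Step 2: vectors of weight two.} Let $T\in\W^k_2$. Its components of negative $x$-weight have the form
\[T_{-1}=-J^v\quad(v\in\g^f),\qquad T_{-1/2}=-\sum_{u_\beta\in U}J^{u^\beta}\Phi_{mu_\beta}\quad(m\in\End U).\]
Let $v(T)\in\mf i$ be the $\gn$-invariant part of $v$. Every element of $\mf i$ arises in this way. We shall prove that
\begin{equation}\label{key}
2L_2'T=\Psi(v(T)).
\end{equation}
The functional $L'_2$ is the pairing with $\omega'$. It kills the nontrivial isotypic components and the affine subalgebra. So we may assume that $T$ is invariant, and we may change $T$ by elements of the affine subalgebra.

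For $X\in\mf{sp}(U)$, let $\Theta(X)$ be the quadratic expression in $\Phi$ with $\Theta(X)_{(0)}\Phi_u=\Phi_{Xu}$. Then $\Theta(X)_{(1)}\Theta(X')=-\frac12\tr(XX')$, and the current of $a\in\gn$ is $\tilde J^a=J^a+\Theta(\ad a)$. For self-adjoint $\sigma\in\End U$, let $S(\sigma)$ be the quasi-primary quadratic expression with $[S(\sigma)_\lambda\Phi_u]=(\partial+\frac12\lambda)\Phi_{\sigma u}$. It satisfies $L_2S(\sigma)=-\frac14\tr\sigma$. We can write
\[T_0=\tfrac12\sum_i{:}J^{Qa_i}J^{a^i}{:}+\partial J^r+\sum_iJ^{a_i}\Theta(P(a^i))+S(\sigma)+\partial\Theta(X)+Z,\]
with $Q$ symmetric and $Z$ quartic in $\Phi$.

The component of $dT=0$ of $x$-weight $-1$ is $(\varphi_f)_{(0)}T_0+\xi_{(0)}T_{-1/2}+d_0T_{-1}=0$. Its terms of type $J\varphi_{u^\beta}$ give $Q[f,u_\beta]=[v,u_\beta]$ for $u_\beta\in\g_1$, and $\langle u_\beta,mu\rangle=(v|[u_\beta,u])$ for $u_\beta,u\in U$. Thus $m=m_v$, and $Q$ preserves $[f,\g_1]$ and $\gn$. Subtracting an invariant quadratic expression in the $\tilde J^a$, we arrange that $Q=Q_v$. Subtracting $\frac12\partial L_1T$, we arrange that $L_1T=0$. The part of $L_1T_0$ linear in $J$ is $2J^r-2J^{Q\eta}$, so $r=Q\eta$.

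The component of $x$-weight $-\frac12$ is, by skew-symmetry,
\[-(T_0)_{(0)}\xi+\partial\bigl((T_0)_{(1)}\xi\bigr)+d_0T_{-1/2}=0.\]
Consider the operators $\Gamma=\frac12\sum\ad(Qa_i)\ad a^i+\ad r$ and $\Sigma=\sum P(a^i)\ad a_i$ on $U$. Using $J^a_{(0)}\xi(E)=-\xi(E\ad a)$ and \eqref{dhalf}, we get
\begin{align*}
(T_0)_{(1)}\xi&=\xi(\Gamma-\Sigma+\tfrac12\sigma-X),\\
(T_0)_{(0)}\xi&=\textstyle\sum_iJ^{a_i}_{(-1)}\xi(P(a^i)-\ad Qa^i)+\xi'(\sigma-\Sigma)+(\text{terms cubic in }\Phi),\\
d_0T_{-1/2}&=-\textstyle\sum_iJ^{a_i}_{(-1)}\xi(m\ad a^i)+(\text{terms containing }\partial\varphi).
\end{align*}
The coefficients of $J\varphi\Phi$ and of $\varphi\,\partial\Phi$ yield
\[P(a)=\ad Qa-m\ad a,\qquad \sigma=2(\Gamma-X).\]

\emph{Step 3: the pairing.} We have
\[2L_2T=\sum_i\tau(Qa_i,a^i)-12(\eta|r)-\tfrac12\tr\sigma.\]
Since $r=Q\eta$ and $\tr\sigma=2\tr\Gamma$, this is the sum of the first three terms of \eqref{Psi}.

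For $a\in\gn$, the current $\tilde J^a_{(1)}T$ is determined by its part linear in $J$. The contractions through $\tau$ give no component along $\gn$, because $Q\gn=0$. The term $\partial J^r$ contributes $[a,r]=0$. What remains, paired with $b\in\gn$, is
\[\tfrac12\sum_i([[a,Qa_i],a^i]|b)-\tfrac12\tr_U(\ad a\,P(b))=(B_va|b).\]
So $\tilde J^a_{(1)}T=\tilde J^{B_va}$, and hence $2L_2^\natural T=\tr(KB_v)$. This proves \eqref{key}.

Now $\omega'\in N$ if and only if $L_2'\W^k_2=0$, so the first assertion follows from Lemma~\ref{basic}. By \eqref{key}, $\Psi$ does not depend on $\mf z'$, and so it is invariant under the centralizer of $\mf s$. Finally, the vector $\ka\omega$ has $Q=1$ by \cite{KW22}. Hence $v(\ka\omega)=f$ and $\Psi(f)=2\ka L_2'\omega=\ka c'$.
\end{proof}

\begin{Rem}\label{zero}
Formula \eqref{Psi} makes sense at $\ka=0$, provided all $\ka_s$ are nonzero. By \eqref{level}, $\tr(KB_f)$ is $\ka\tr K$ plus a polynomial in $\ka$. So $\Psi(f)$ is continuous at $\ka=0$, and its value there is $-h^\vee\dim\g\ne0$.
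\end{Rem}

\subsection{Sums of commuting nilpotent elements}
Let $\mf s_0$ and $\mf s'$ be commuting $\mf{sl}_2$-triples, and let $\mf s$ be the diagonal one, so that $f=f_0+f'$ and $x=x_0+x'$. Let $\mf a$ be the centralizer of $\mf s_0$, and write
\[\g=\mf a\oplus\mf p,\qquad\mf p=\bigoplus_{n\ge2}R_n^0\otimes V_n\]
as an $(\mf a\oplus\mf s_0)$-module. Let $\ka^0$ be the form \eqref{level} for $f_0$. Let $f_t$ be the nonzero components of $f'$ in the simple factors $\mf a^t$ of $\mf a$, and let $\ka^0_t$ be the shifted levels of these factors. We call $f'$ \emph{small} if, for every $n\ge2$, all $\mf s'$-constituents of $R^0_n$ have dimension $<n$. In that case the Clebsch--Gordan rule shows that $\gn$ is the centralizer of $\mf s'$ in $\mf a$, and that
\begin{equation}\label{extra}
\mf i\cap\mf p\cong\bigoplus_{n\ge3}\Hom_{\mf s'}(V_{n-2},R_n^0)^{\gn}=\C f_0\oplus\mf e.
\end{equation}
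Here we choose the complement $\mf e$ to be stable under the common centralizer of $\mf s_0$ and $\mf s'$.

\begin{Pro}\label{stage}
Assume that $f'$ is small.
\begin{enumerate}
\item[\rm(i)] The form $\ka^\natural$ for $(\g,f)$ is obtained by applying \eqref{level} to $(\mf a,f')$ with the form $\ka^0$.
\item[\rm(ii)] On $\mf i\cap\mf a^t$, the form $\Psi$ is a fixed nonzero multiple of the form $\Psi$ of $(\mf a^t,f_t)$ at the shifted level $\ka_t^0$.
\item[\rm(iii)] Suppose $\dim\mf i(f_0)=1$. Then $k$ is conformal for $f$ if and only if it is conformal for $f_0$, each $\ka^0_t$ is a nonzero shifted conformal level of $(\mf a^t,f_t)$, and $\Psi(\mf e)=0$.
\end{enumerate}
\end{Pro}
\begin{proof}
By smallness, each $x'$-weight space of $R_n^0$ contributes exactly once to $\mf p_0\oplus\mf p_{1/2}$. For $a,b\in\mf a_0$ this gives
\begin{equation}\label{restr}
\ka(a|b)-\tfrac12(\Omega a|b)=\ka^0(a,b)-\tfrac12\tr_{\mf a_0\oplus\mf a_{1/2}}(\ad a\ad b).
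\end{equation}
On $\gn$ the two sides are the two levels $k^\natural$, which proves (i).

Let $v\in\mf i\cap\mf a^t$. The operators $Q_v$ and $m_v$ respect the decomposition $\mf a\oplus\mf p$. Smallness makes $\ad f_0\colon\mf p_1\to\mf p_0$ and $\ad f_0\colon\mf p_{1/2}\to\mf p_{-1/2}$ bijective. As $\ad f_0$ preserves the $x'$-weight and $\ad f'$ lowers it, $(\ad f)^{-1}$ does not raise this weight on $\mf p_0\oplus\mf p_{-1/2}$. Since $\ad v$ lowers it, the $\mf p$-parts of $Q_v$ and $m_v$ strictly lower the $x'$-weight. Everything else in \eqref{Psi} and in $B_v$ has $x'$-weight zero, because $x'\in\g_0$. So the $\mf p$-parts contribute nothing.

For the $\mf a$-parts, it remains to compare the linear forms $(\eta|a)$ and $\tr_U(\ad a)$ with their analogues for $\mf a$, where $a\in[f',\mf a_1]$. Such an $a$ is traceless on the part of $R^0_n$ of integral $x'$-weight, and also on the part of half-integral weight. Hence $\tr_{\mf p_{1/2}}(\ad a)=0$. If $j$ is an $x'$-weight of $R_n^0$, the number of weights $i$ of $V_n$ with $i+j>0$ is $j+n/2$ or $j+(n-1)/2$, according to the class of $j$ modulo $\Z$. So $\tr_{\mf p_{>0}}(\ad a)=\sum_n\tr_{R^0_n}(x'a)$, and
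\[(\eta|a)=\ka^0(x',a)-\tfrac12\tr_{\mf a_{>0}}(\ad a).\]
Together with \eqref{restr}, this identifies $\Psi(v)$ with \eqref{Psi} for $\mf a^t$, computed with the restriction of $(\,|\,)$. Normalizing this form multiplies \eqref{Psi} by the Dynkin index of $\mf a^t$. This proves (ii).

For $m<n$, the sum of $(3j^2-1)/2$ over the constituents $V_j$ of $V_n\otimes V_m$ equals $m(3n^2-1)/2+6\tr_{V_m}(x'^2)$. Therefore \eqref{cc} gives
\[c'(\g,f)=c'(\g,f_0)+\sum_tc'(\mf a^t,f_t)\]
whenever all terms are defined. If $k$ is conformal for $f$, then $\ka_t^0\ne0$ by (ii) and Remark~\ref{zero}, and $\ka^0_t$ is conformal by (ii). Hence $c'(\g,f_0)=0$, and $k$ is conformal for $f_0$. Conversely, under the conditions in (iii), $k$ is regular and $\Psi$ vanishes on $\mf i\cap\mf a$, on $f$ and on $\mf e$. These span $\mf i$.
\end{proof}

\section{Resonant generators in the simple quotient}
\subsection{Polynomial generators and an $\ell$-adic test}
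We work over one of two rings $\OO$. The first is $\OO=\C$, with $(\g,f)$ arbitrary.

The second is the localization $\OO=\Z_{(\ell)}$ at a prime $\ell\ge5$. In this case $\g$ has type $E$ or $F$, $\g_\OO$ is the Chevalley lattice, and $f$ is the sum of the negative simple root vectors of a standard Levi subalgebra $\mf l$. The triple $\mf s$ then lies in $\g_\OO$. We grade $\g$ by the weights of the center $\mf t$ of $\mf l$. We fix the weight $\nu$ of a simple root not in $\mf l$, and denote its weight space by $\g^{(\nu)}$. We assume that
\begin{equation}\label{good}
\ad f\colon\g_{\OO,j}\to\g_{\OO,j-1}\ \text{ is onto for all }j\le\tfrac12.
\end{equation}
This holds if $\ell$ is a good prime. Indeed, the centralizer of $f$ modulo $\ell$ then lies in degrees $\le0$ \cite[\S\S5.8--5.9]{Ja}, and \eqref{good} follows by duality and Nakayama's lemma.

\begin{Lem}\label{lattice}
Let $n\ge2$ and $r=\lfloor n/2\rfloor$. Let $u,u'\in\g_\OO$ be killed by $(\ad f)^{r+1}$, and lie in $\g_0$ if $n$ is odd and in $U$ if $n$ is even. Put $b=(u|u')$ in the first case and $b=\langle u,u'\rangle$ in the second. If $\OO=\Z_{(\ell)}$, assume that $n<\ell$ and that $u,u'$ have $\mf t$-weights $\nu,-\nu$.

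Then there are $Y,Y'\in\W^k$ of weight $(n+1)/2$, with coefficients in $\OO[\ka]$ and leading terms $\pm J^{(\ad f)^ru}$, $\pm J^{(\ad f)^ru'}$, such that
\[Y_{(n)}Y'=\pm\,n!\,b\,\ka^n+(\text{terms of lower degree})\in\OO[\ka].\]
\end{Lem}
\begin{proof}
Regard $\ka$ as a variable, and put $J^u=-\Phi_u$ for $u\in U$. The complex $C$ has an $\OO$-form whose basis consists of the products of a power of $\ka$ with an ordered monomial in negative modes. Give the mode $X_{(-i-1)}$ of a generator $X$ the degree $i$, and give $\ka$ the degree $-1$. Taking a commutator of modes raises the degree, and by \eqref{d0} the differential does not lower it.

Fix the conformal weight $(n+1)/2$ and, if $\OO=\Z_{(\ell)}$, the $\mf t$-weight $\pm\nu$. The basis elements of degree $\ge0$ span a subcomplex $\Lambda$ of finite rank. Those which moreover have positive degree or involve at least two modes span a subcomplex $\Lambda'$. By \eqref{d0}, the element
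\[Y^0=\sum_{i=0}^r(-1)^i(\ka\partial)^{r-i}J^{(\ad f)^iu}\]
satisfies $dY^0\in\Lambda'$.

We claim that $H^1(\Lambda')=0$. Filter first by the degree, and then by the $x$-weight, now giving $\Phi$ the weight $\frac12$. The associated graded differential is the derivation $\delta J^a_{(i)}=(\varphi_{[f,a]})_{(i)}$ of a polynomial superalgebra. By \eqref{good}, we can split the even variables into closed ones and variables $z_j$ such that the $\delta z_j$ are exactly the odd variables. The complex is then a direct sum of pieces in which the degree $n_j$ in $(z_j,\delta z_j)$ is fixed for every $j$. Such a piece is acyclic if some $n_j$ is a unit, by the Euler homotopy. In ghost number one some $n_j$ is positive, which settles the case $\OO=\C$. Over $\Z_{(\ell)}$, all variables have conformal weight $\ge\frac12$, so $n_j\le n+1\le\ell$. If $n_j=\ell$, no other variable occurs, and $\nu$ is $\ell$ times a $\mf t$-weight of $\g$. This is impossible, and the claim follows.

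Hence there is a closed $Y\in Y^0+\Lambda'$, and similarly $Y'$. A monomial of $Y$ with $\alpha$ factors $J^a$ $(a\in\g_{\le0})$ and $\beta$ factors $\Phi$ has a coefficient of degree at most $\frac{n+1}2-\alpha-\frac\beta2$ in $\ka$. The pairing of two monomials has degree at most $(\alpha+\alpha')/2$. Their total contribution to $Y_{(n)}Y'$ therefore has degree at most $n+1-\frac12(\alpha+\beta+\alpha'+\beta')$. Only the terms $(\ka\partial)^rJ^u$ and $(\ka\partial)^rJ^{u'}$ contribute in degree $n$, and they give $\pm n!\,b\,\ka^n$.
\end{proof}

\begin{Pro}\label{adic}
Assume \eqref{good} over $\Z_{(\ell)}$, and one of the following:
\begin{enumerate}
\item[\rm(i)] the $\mf s$-module $\g^{(\nu)}$ contains $V_{\ell-1}$, and its other constituents have dimension $\not\equiv\pm1\pmod\ell$;
\item[\rm(ii)] $\ell\in\{5,7\}$, $\mf l$ has type $A_\ell$, and $\g^{(\nu)}$ is the third exterior power of $\C^{\ell+1}$.
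\end{enumerate}
If $\ka$ is rational with denominator divisible by $\ell$, then $k$ is not collapsing.
\end{Pro}
\begin{proof}
It suffices to find $u,u'$ as in Lemma~\ref{lattice}, with $n=\ell-1$, such that $\langle u,u'\rangle$ is a unit. Then $Y_{(n)}Y'$ is a polynomial over $\Z_{(\ell)}$ whose leading coefficient is a unit, so it does not vanish at $\ka$. Thus $\W_k$ is nonzero in the non-integral weight $\ell/2$, and $\W_k\ne\A$.

(i) The self-adjoint integral operator $4fe+(h+1)^2$ acts on $V_j$ by $j^2$. So the $V_{\ell-1}$-isotypic parts of $\g^{(\pm\nu)}_\OO$ are direct summands, and they are dual lattices. On their degree $\frac12$, the operator $ef$ acts by the unit $(\ell-1)^2/4$. Hence $f$ maps degree $\frac12$ onto degree $-\frac12$, and $\langle\,,\rangle$ pairs the two parts of degree $\frac12$ perfectly.

(ii) The lattice $\bigwedge^3\OO^{\ell+1}$ has a basis indexed by the partitions $\pi$ in a $3\times(\ell-2)$ box, and $f$ acts by adding one cell in all possible ways. Passing to the complement $\pi^c$ identifies this lattice with its dual, and $f$ with $-f$. So we need $u$ such that $f^{(\ell+1)/2}u=0$ and $\sum_\pi u_\pi(fu)_{\pi^c}$ is a unit. For $\ell=5$ take
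\[u=3[31]-5[22]+3[211],\qquad fu=-2[32]+6[311]-2[221].\]
Then $f^3u=0$ and the sum is $-42$. For $\ell=7$ take
\begin{align*}
u&=2[52]-10[511]+4[421]-5[331]+2[322],\\
fu&=2[53]-4[521]-[431]+6[422]-3[332],\\
f^2u&=2[54]-3[531]+2[522]-[441]+2[432]-3[333],\\
f^3u&=2[55]-2[541]+[532]+[442]-[433].
\end{align*}
Then $f^4u=0$ and the sum is $4-4-30-6=-36$.
\end{proof}

\subsection{Generators of weight $3/2$ and $2$}
Call a simple submodule $R\subset R_n$ \emph{isolated} if $n=2$, or if $n=3$, $R$ occurs once in $R_3$ and $R$ does not occur in $\gn\otimes\gn$. The corresponding generators are primary for $\omega$ and for the currents, and they depend polynomially on $\ka$. For $n=2$ this is \cite[Theorem 2.1]{KW04}. For $n=3$, project the vectors of Lemma~\ref{lattice} to the $R$-isotypic component of $\W^k_2$, which is a single copy of $R$.

\begin{Pro}\label{low}
Let $\ka_0$ be conformal, with $\mf z\cap\mf k=0$, and let $R\subset R_n$ be isolated and resonant at $\ka_0$.
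\begin{enumerate}
\item[\rm(i)] Let $n=2$, and let $v\in\mf i$ be the invariant part of $[y,y']$, where $y\in R$ and $y'\in R_2=\g^f_{-1/2}$. If $\Psi(v)$ has a simple zero at $\ka_0$, then $\ka_0$ is not collapsing.
\item[\rm(ii)] Suppose that $\dim\mf i=1$, that $c'$ has a multiple zero at $\ka_0$, and that $\frac{n+1}2-h_R$ has a simple zero there. Then the generators in $R$ vanish in $\W_k$ at $\ka_0$.
\end{enumerate}
\end{Pro}
\begin{proof}
Let $Y$ be a generator in $R$, and let $Y'$ be a generator of the same weight and of dual type. For $\ka$ near $\ka_0$, the commutator formula gives
\begin{align*}
0=L_1'(Y_{(n-1)}Y')&=(L'_{-1}Y)_{(n+1)}Y'+2(L_0'Y)_{(n)}Y',\\
L_2'(Y_{(n-2)}Y')&=(L'_{-1}Y)_{(n+1)}Y'+3(L_0'Y)_{(n)}Y'.
\end{align*}
Subtracting and using \eqref{key}, we obtain
\[\Psi\bigl(v(Y_{(n-2)}Y')\bigr)=(n+1-2h_R)\,Y_{(n)}Y'.\]
In (i), the argument of $\Psi$ is $-v$. Comparing orders of vanishing shows that $Y_{(2)}Y'\ne0$ at $\ka_0$, so $\W_k$ is nonzero in weight $\frac32$. In (ii), the left side is a polynomial multiple of $\ka c'$. So $Y_{(n)}Y'=0$ at $\ka_0$ for all $Y'$, that is, $Y\in N$.
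\end{proof}

\begin{Pro}\label{count}
Let $R\subset R_3$ be isolated. There is a polynomial $p_R(\ka)$ of degree exactly three which vanishes at every collapsing level, and at every level for which $\mf kR\ne0$.

Suppose moreover that $\gn=\gn_1\oplus\gn_2$, that both factors act nontrivially on $R$, and that $\gn_1\otimes\gn_2$ does not occur in $R_3$. Then $k_1^\natural k_2^\natural$ divides $p_R$.
\end{Pro}
\begin{proof}
The pairing $Y_{(3)}Y'$ between the generators of types $R$ and $R^*$ is a polynomial $p_R$ times the canonical pairing. Its degree is three by Lemma~\ref{lattice}. At a collapsing level these generators lie in $N$, since $R$ does not occur in $\A_2$. They also lie in $N$ if $\mf kR\ne0$.

For $a\in\gn_1$ and $b\in\gn_2$ we have $\tilde J^a_{(1)}\tilde J^b_{(1)}(Y_{(1)}Y')=(\tilde J^a_{(0)}\tilde J^b_{(0)}Y)_{(3)}Y'$. Only the component of $Y_{(1)}Y'$ of type $\gn_1\otimes\gn_2$ contributes on the left. This component is a combination of products of two currents, with polynomial coefficients. So the left side is divisible by $k_1^\natural k_2^\natural$.
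\end{proof}

\subsection{Admissible levels}
Let $\g$ be simply laced with weight lattice $P$, and let $\ka=p/q$ in lowest terms, with $p\ge h^\vee$ and $q\ge1$. We use the following results of Arakawa.
\begin{itemize}
\item The reduction $H_f(L_k(\g))$ is a quotient of $\W^k$. It is nonzero if $(\ad f)^{2q}=0$, and it is lisse if the orbit of $f$ is the largest one with this property \cite{Ar1}.
\item Its Zhu algebra with respect to $L_0$ is the finite Drinfeld--Sokolov reduction of the Zhu algebra of $L_k(\g)$ \cite[Theorem 8.1]{Ar2}.
\item At an admissible level of any simple Lie algebra, the simple highest weight modules of the simple affine vertex algebra are those whose highest weight is admissible, with integral root system conjugate to that of the vacuum under the extended affine Weyl group \cite{Ar3}. For our $\g$, the finite part $\mu$ of such a weight satisfies $q(\mu+\rho)\in P$.
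\end{itemize}

\begin{Pro}\label{adm}
Assume that $(\ad f)^{2q}=0$ and that $k$ is collapsing. Then the lowest conformal weight $\Delta$ of any simple highest weight $\A$-module satisfies $pq\Delta=\frac12|\beta|^2-\frac12|\beta'|^2$ for some $\beta,\beta'\in P$.
\end{Pro}
\begin{proof}
The Zhu algebra of the BRST complex is the tensor product of $U(\g)$, a Clifford algebra and a Weyl algebra. The class of $\omega$ is central in it, so it is the Casimir element divided by $2\ka$, plus a constant. By Duflo's theorem and the third result above, the Casimir element satisfies in the Zhu algebra of $L_k(\g)$ a polynomial equation whose roots have the form $|\beta|^2/q^2-|\rho|^2$, $\beta\in P$. By the first two results, the same equation holds in the Zhu algebra of $\W_k=\A$. Now compare the given module with the vacuum module.
\end{proof}

\section{The exceptional types}
We now prove Theorems~\ref{main} and~\ref{five}. The notation of the tables is explained in the Appendix.

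\subsection{Conformal levels when $\dim\mf i=1$}
Table~1 lists the 80 exceptional orbits with $\dim\mf i=1$. Table~2 lists the classical pairs with $\dim\mf i=1$ that we need below. By Criterion~\ref{crit}, their conformal levels are the regular solutions of $c'=0$.

As long as $\mf z\cap\mf k=0$, formula \eqref{cc} is a rational function of $\ka$. The degree of its numerator is two plus the number of distinct zeros of the $\ka_s$. Each row lists that many roots, with multiplicity, so none is missing. If $\mf z\ne0$, then $\dim\mf z=1$, and there is one further value of $\ka$ to test, the one with $\mf z\subset\mf k$. It is listed in brackets when \eqref{cc} vanishes there.

For example, the orbit $A_7$ of $E_8$ has
\[c'=3870-504\ka-\frac{7440}{\ka}+\frac{6}{4\ka-27/2}
=-\frac{504(\ka-\frac{31}8)(\ka-\frac{15}4)(\ka-\frac{24}7)}{\ka(\ka-\frac{27}8)}.\]

\subsection{Conformal levels when $\dim\mf i>1$}
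Table~3 and the list after it write each of the other 72 orbits as $f_0+f'$, with $f_0$ in Table~1 and $f'$ small. The orbit of $f_0+f'$ is recognized from its Jordan blocks on $\g$, which the Clebsch--Gordan rule provides. We treat $G_2,F_4,E_6,E_7,E_8$ in this order, so that the conformal levels of each $(\mf a^t,f_t)$ are already known.

Two classical pairs with $\dim\mf i=2$ occur among the $(\mf a^t,f_t)$. They are $(B_3,(32^2))$ and $(B_5,(32^21^4))$, obtained from $(31^4)$ and $(31^8)$ by adding a root vector. For both we have $\mf e=0$. By Proposition~\ref{stage}, their only shifted conformal levels are $5/3$ and $5$, respectively.

The values in Table~3 are exactly those satisfying the first two conditions of Proposition~\ref{stage}(iii). It remains to check that $\Psi(\mf e)=0$. By \eqref{extra}, $\mf e=0$ for all rows of Table~3 except the following. In the first three groups, we exhibit elements of the centralizer of $\mf s$ which have no common nonzero fixed vector in $\mf e$. The invariance of $\Psi$ then gives $\Psi(\mf e)=0$.

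\subsubsection*{$\ast$ $G_2(a_1)$, $C_3(a_1)$, $F_4(a_3)$, $E_6(a_3)$, $E_8(b_6)$, $E_8(a_6)$, $E_8(a_5)$}
Each $f_t$ is principal in $\mf{sl}_2$, $\mf{sl}_3$ or $\mf{sp}_4$, and $\mf e$ comes from the natural modules and their duals. Use the center of $SL_2$, $SL_3$ or $Sp_4$.

\subsubsection*{$\ast$ $D_4(a_1)$, $D_4(a_1)+A_1$, and $D_6(a_2)$ in $E_8$}
Here $f'$ has a component in an orthogonal algebra, which is $\mf{so}_9\subset F_4$ in the last case. The line $\mf e$ comes from its unique Jordan block of size $3$ (of size $5$ in the last case). Use a lift of the rotation which acts by $-1$ on this block and on one block of size $1$, and trivially on their orthogonal complement.

\subsubsection*{$\ast$ $E_7(a_5)$, $E_8(a_7)$}
The component $G_2(a_1)$ of $f'$ is principal in $\mf{sl}_3\subset G_2$. The center of $SL_3$ acts nontrivially on both copies of $V_3$ in $R^0_5=7$. For $E_8(a_7)$, the rest of $\mf e$ comes from $R_4^0$ and $R^0_6$, where the center of the factor $SL_2$ acts by $-1$.

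\subsubsection*{$\ast$ $D_6(a_2)$ in $E_7$}
The space $\mf i$ has dimension three and lies in $\mf{so}_{12}=\mf{so}(V_7\oplus V_5)$. The isomorphism $V_7\oplus V_5\cong V_6\otimes V_2$ gives a decomposition $f=f_0+f'$. Conjugating by the isometry $(1,-1)$, which has determinant $-1$, gives a second decomposition $f=\bar f_0+\bar f'$. The two are $[(A_5)'';\tilde A_1]$ and $[(A_5)';0,(2)]$, and both are small. Since $f'$ does not preserve $V_7$, and $f'+\bar f'$ is not proportional to $f$, the vectors $f,f',\bar f'$ span $\mf i$. At $\ka=19/6$ the relevant shifted levels are $7/6$ for $(G_2,\tilde A_1)$ and $3/2$ for $(A_1,(2))$. Both are conformal. So $\Psi$ vanishes on $f'$ and $\bar f'$ by Proposition~\ref{stage}(ii), and on $f$ because $c'=0$.

\smallskip
This proves Theorem~\ref{main}(1).

\subsection{The collapsing levels}
We compare $h_R$ with $(n+1)/2$ at each entry of the columns {\sf CL}. For Table~1, all the data are in the table. For Table~3, the modules $R_n$ come from the Clebsch--Gordan rule and the levels from Proposition~\ref{stage}(i). There, only three modules $R$ with $\mf kR=0$ have $h_R\in\frac12\Z_{\ge3}$:
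\begin{itemize}
\item $5\subset R_7$ for $(E_7,D_4+A_1)$, with $h_R=2$;
\item $5\subset R_5$ for $(E_8,A_3+A_2)$, with $h_R=2$;
\item the doublets for $(E_8,E_7(a_2))$, with $h_R=9/2$.
\end{itemize}
The result is that a resonant generator exists only at the five entries marked $\dagger$, which are those of Theorem~\ref{five}. All other entries are collapsing by Lemma~\ref{basic}(ii). We treat the five in turn.

\subsubsection*{$\ast$ $(E_6,2A_2,3)$, $(E_6,A_2+2A_1,5)$, $(E_8,A_4+A_2,7)$}
The resonant modules are, respectively, $7\subset R_3$, $4_{\pm1}\subset R_2$ and $(2,6)\subset R_3$. They are isolated. The zeros of $\frac{n+1}2-h_R$ are $\{3\}$, $\{5,13/3\}$ and $\{7,31/5\}$, and they are all simple. In each case $c'$ has a double zero at the given level. Apply Proposition~\ref{low}(ii) and Lemma~\ref{basic}(ii).

\subsubsection*{$\ast$ $(E_7,A_3+A_2+A_1,19/4)$}
The level is admissible, and this orbit is the largest with $(\ad f)^8=0$. So $\W_k$ is lisse. A simple, self-dual, lisse vertex operator algebra of CFT type is integrable over a semisimple algebra of its currents \cite{DM}. Here $\gn=\mf{sl}_2$ has level $2$. The only resonant module has dimension $7$, so it cannot lie at the top of the integrable module $\W_k/\A$.

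\subsubsection*{$\ast$ $(E_8,E_7(a_2),8/3)$}
Here $\gn=\mf{sl}_2$ has shifted level $1/6$, and the only resonant module is the doublet $R_8$. Suppose that $\W_k\ne\A$. Then $(\W_k)_{9/2}$ is a primary doublet with nondegenerate pairing. Hence its four-point function $F(z_1,\dots,z_4)$ is nonzero, as one sees from the coefficient of $(z_1-z_2)^{-9}(z_3-z_4)^{-9}$.

The function $F$ is rational, homogeneous of degree $-18$, and $S_4$-equivariant. It takes values in the $\mf{sl}_2$-invariants of $(\C^2)^{\otimes4}$, on which a $3$-cycle fixes no nonzero vector. Let $\zeta=e^{2\pi i/3}$. At the point $(1,\zeta,\zeta^2,0)$, a $3$-cycle acts as multiplication by $\zeta$, and $\zeta^{18}=1$. So the value of $F$ at this point is fixed by a $3$-cycle, and is therefore zero. Since $\omega=\omega^\natural$ in $\W_k$, the function $F$ solves the Knizhnik--Zamolodchikov equations. This is a linear system of first order which is regular at that point. Thus $F=0$, a contradiction.

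\subsection{The levels which are not collapsing}
Each entry of the columns {\sf NCL} carries a letter, which refers to one of the following arguments.

\subsubsection*{\rm(a)}
We use Proposition~\ref{low}(i). At these entries of Table~1, the module $R_2$ is resonant and $\ka$ is a simple zero of $c'$. Since $(e|[y,y'])$ is a nondegenerate form on $R_2$, we may take $v=f$. In Table~3, the part of $R_2$ lying in the factor $\mf a^t$ of type $B_3$, $B_5$ or $A_4$ is resonant, and we take $v=f_t$. The zero of $\Psi(f_t)$ is simple by Proposition~\ref{stage}(ii) and Table~2.

\subsubsection*{\rm(b)}
Here $R_3$ contains an isolated resonant module $R$, and the row has two collapsing levels. For $(E_6,A_2)$ and $(E_8,2A_2)$, one of these, namely $6$, respectively $12$, is a double zero of $p_R$ by Proposition~\ref{count}. In the other rows, $p_R$ has a third zero where the first simple factor of $\gn$ has level $0$:
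\[
\begin{array}{c|c|c|cccc|cccc}
\g&F_4&E_6&\multicolumn{4}{c|}{E_7}&\multicolumn{4}{c}{E_8}\\
f&A_2&A_4&(3A_1)''&A_2&2A_2&A_4&A_2&A_4&A_4+A_2&A_6\\\hline
\ka&4&4&12&10&8&6&18&10&8&6
\end{array}
\]
Thus all zeros of $p_R$ are known. The entries marked (b) are not among them.

\subsubsection*{\rm(c)}
We use Proposition~\ref{adic} with the following data, where $A_5$ means $(A_5)'$ in $E_7$. The second line gives the dimensions of the $\mf s$-constituents of $\g^{(\nu)}$.
\[\small
\begin{array}{c|c|c|c|c|c|c|c}
f&B_2,\ A_3&C_3&A_5&D_6&A_7&D_7&E_7\\\hline
\g^{(\nu)}&4&4,10&4,6,10&6,10,16&4,6,8,10,12,16&4,10,12,16,22&10,18,28\\
\ell&5&5&5,\ 7&11&7&13&19
\end{array}
\]
Case (ii) applies to $A_5$ with $\ell=5$ and to $A_7$. Case (i) applies otherwise. The prime is good except for $(E_8,A_5)$ with $\ell=5$. In that case $\g_\OO$ is a direct sum of $\mf{sl}_6$ and exterior powers of $\OO^6$. All these lattices are also direct summands for $(E_7,(A_5)')$, where $5$ is good. So \eqref{good} still holds.

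\subsubsection*{\rm(d)}
Here $\ka=(h^\vee+1)/q$ and $R_n=0$ for $n>2q$, so Proposition~\ref{adm} applies. Suppose that $k$ is collapsing. If $\mf z\ne0$, then $\A$ has a Heisenberg tensor factor, so $\Delta$ can be any complex number. This is a contradiction.

In the other rows the levels of $\gn$ are admissible. Let $\varpi$ be the first fundamental coweight of the factor indicated below; for $A_1^2$, take the sum of the two. Translation by $-\varpi$ keeps the positive integral roots of the vacuum positive. So $\A$ has a module of highest weight $-\ka_s\varpi$, with $\Delta=\frac12\ka_s|\varpi|^2-(\rho_s,\varpi)$.
\[
\begin{array}{c|ccc|ccccc}
\g&\multicolumn{3}{c|}{E_7}&\multicolumn{5}{c}{E_8}\\
f&A_3&D_4(a_1)&D_5&A_3&D_4(a_1)&D_5&E_6(a_1)&E_7(a_1)\\\hline
\text{factor}&B_3&A_1^2&A_1&B_5&D_4&B_3&A_2&A_1\\
\ka_s&7/4&3/4&3/4&11/4&7/4&7/8&4/9&3/14\\
pq\Delta\bmod\Z&1/2&1/2&1/2&1/2&1/2&1/2&1/3&1/4
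\end{array}
\]
Modulo $\Z$, Proposition~\ref{adm} allows only $0$ and $\pm1/4$ for $E_7$, and only $0$ for $E_8$. This is again a contradiction.

\smallskip
This proves Theorem~\ref{main}(2). Every entry of the columns {\sf NCL} has a resonant generator by Lemma~\ref{basic}(ii), so Theorem~\ref{five} follows as well.\qed

\begin{Rem}
Our tables were computed from \eqref{level} and \eqref{cc}, and they differ in a few places from those of \cite{A+}. For instance, the values $14/3$ and $19/4$ for $(E_7,D_4(a_1))$ and $31/3$ for $(E_8,2A_2+A_1)$ are not listed there. Also, $(E_8,A_6,14/3)$ has no resonant generator, so it is collapsing.
\end{Rem}

\appendix
\section{Tables}
Orbits carry their Bala--Carter labels or their partitions, and $T$ is a one-dimensional center. The column $\ka^\natural$ lists the numbers $\ka_s$ in the order of the factors; a single value applies to all factors. For $T$ it gives $\ka^\natural(z,z)$, where $z$ is the generator used to measure charges.

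An entry $n,n'{:}R$ means that $R$ is a summand of $R_n$ and of $R_{n'}$. Simple modules are named by their dimensions, and $1$ is the trivial module. A subscript is the charge under $T$, and a star means that the dual module is to be added. For $C_3$, the modules $14$ and $14'$ are the second and third fundamental ones. These decompositions are the standard branching rules; see \cite{LT}. All other data follow from them, since
\[2h^\vee(a|b)=\sum_nn\tr_{R_n}(ab)\quad(a,b\in\gn),\qquad 24h^\vee(x|x)=\sum_nn(n^2-1)\dim R_n.\]

The column {\sf CL} contains the collapsing values of $\ka$, and {\sf NCL} the other conformal values. A double zero of $c'$ is written twice. A letter applies to all values before it, back to the previous letter.

\begin{landscape}\scriptsize
\begin{center}{\sc Table 1.} Exceptional orbits with $\dim\mf i=1$.\end{center}
\begin{longtable}{M|M|M|M|M|M}
f&\gn&\ka^\natural&R_n,\ n\ge2&\sf CL&\sf NCL\\\hline\endhead
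\multicolumn{6}{c}{Type $G_2$}\\\hline
A_1&A_1&3\ka-5&2{:}4;\ 3{:}1&7/3,8/3&5/2\ (a)\\
\tilde A_1&A_1&\ka-1/2&3{:}1;\ 4{:}2&2/3,7/6,2&\\
G_2&0&&3,11{:}1&4/7,7/12&\\\hline
\multicolumn{6}{c}{Type $F_4$}\\\hline
A_1&C_3&\ka-5/2&2{:}14';\ 3{:}1&6,13/2&5\ (a)\\
\tilde A_1&A_3&\ka-2&2{:}4^*;\ 3{:}6+1&4,6&13/4\ (a)\\
A_1+\tilde A_1&A_1^2&\ka-3,\ 8\ka-30&2{:}(2,5);\ 3{:}(1,5)+1;\ 4{:}(2,1)&4,5&13/4,9/2\ (a)\\
A_2&A_2&2\ka-5&3{:}6^*+1;\ 5{:}1&13/4,9/2&10/3\ (b)\\
\tilde A_2&G_2&\ka-1&3{:}1;\ 5{:}7&3/2,13/6,3&\\
A_2+\tilde A_1&A_1&6\ka-35/2&2{:}4;\ 3{:}5+1;\ 4{:}2;\ 5{:}3&13/4,7/2&10/3\ (a)\\
B_2&A_1^2&\ka-3/2&3,7{:}1;\ 4{:}(2,1)+(1,2);\ 5{:}(2,2)&13/6,3&9/5\ (c)\\
B_3&A_1&8\ka-10&3,11{:}1;\ 7{:}5&9/7,13/8,5/3&\\
C_3&A_1&\ka-1&3,7,11{:}1;\ 4,10{:}2&9/7,4/3&13/10\ (c)\\
F_4(a_1)&0&&3,5,7,11,11,15{:}1&13/12,6/5&\\
F_4&0&&3,11,15,23{:}1&9/13,13/18&\\\hline
\multicolumn{6}{c}{Type $E_6$}\\\hline
A_1&A_5&\ka-3&2{:}20;\ 3{:}1&8,9&13/2\ (a)\\
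2A_1&B_3T&\ka-3,\ 4\ka/3-8&2{:}8_1^*;\ 3{:}7+1&8,[6]&9/2,13/2\ (a)\\
3A_1&A_1A_2&\ka-9/2,\ 2\ka-9&2{:}(2,8);\ 3{:}(1,8)+1;\ 4{:}(2,1)&6,6,13/2&\\
A_2&A_2^2&\ka-3&3{:}(3,3)^*+1;\ 5{:}1&9/2,6&13/3\ (b)\\
2A_2&G_2&\ka-2&3,5{:}7+1&3^\dagger,3,13/3&\\
A_2+2A_1&A_1T&6\ka-25,\ 4\ka/3-6&2{:}4_1^*;\ 3{:}5+3+1;\ 4{:}2_1^*;\ 5{:}3&5^\dagger,5,[9/2]&13/3\ (a)\\
A_3&B_2T&\ka-2,\ 4\ka/3-4&3,7{:}1;\ 4{:}4_1^*;\ 5{:}5&4&12/5\ (c),\ 13/4\ (d)\\
A_4&A_1T&\ka-2,\ 10\ka/3-8&3,5,7,9{:}1;\ 3,7{:}2_1^*;\ 5{:}1_2^*&8/3,[12/5]&9/4,13/5\ (b)\\
D_4&A_2&2\ka-3&3,11{:}1;\ 7{:}8&12/7,13/6,9/4&\\
A_5&A_1&\ka-3/2&3,5,7,9,11{:}1;\ 4,6,10{:}2&13/6&12/7,9/5\ (c)\\
D_5&T&4\ka/3-2&3,7,9,11,15{:}1;\ 5,11{:}1_1^*&8/5&13/8\ (d)\\
E_6(a_1)&0&&3,5,7,9,11,11,15,17{:}1&9/7,13/9&\\
E_6&0&&3,9,11,15,17,23{:}1&12/13,13/12&\\\hline
\multicolumn{6}{c}{Type $E_7$}\\\hline
A_1&D_6&\ka-4&2{:}32;\ 3{:}1&12,14&19/2\ (a)\\
2A_1&B_4A_1&\ka-5,\ \ka-8&2{:}(16,2);\ 3{:}(9,1)+1&10,12&7,19/2\ (a)\\
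(3A_1)''&F_4&\ka-3&3{:}26+1&7,19/2&6\ (b)\\
(3A_1)'&C_3A_1&\ka-6,\ \ka-15/2&2{:}(14,2);\ 3{:}(14,1)+1;\ 4{:}(1,2)&19/2,10&7,9\ (a)\\
A_2&A_5&\ka-4&3{:}15^*+1;\ 5{:}1&7,9&19/3\ (b)\\
A_2+2A_1&A_1^3&\ka-6,\ 2\ka-12,\ 6\ka-40&2{:}(2,2,4);\ 3{:}(1,3,3)+(1,1,5)+1;\ 4{:}(2,2,2);\ 5{:}(1,1,3)&7,8&19/3,15/2\ (a)\\
A_3&B_3A_1&\ka-3,\ \ka-4&3,7{:}1;\ 4{:}(8,2);\ 5{:}(7,1)&14/3,6&18/5\ (c),\ 19/4\ (d)\\
2A_2&G_2A_1&\ka-4,\ 3\ka-16&3{:}(7,3)+1;\ 5{:}(7,1)+(1,3)&6,6,19/3&14/3\ (b)\\
A_2+3A_1&G_2&2\ka-10&3{:}27+1;\ 5{:}7&6,19/3,15/2&\\
D_4&C_3&\ka-2&3,11{:}1;\ 7{:}14&18/7,19/6,7/2&\\
A_4&A_2T&\ka-3,\ 15\ka/2-27&3,5,7,9{:}1;\ 3,7{:}3_1^*;\ 5{:}\bar3_2^*+1_3^*&9/2,[18/5]&7/2,19/5\ (b)\\
A_3+A_2+A_1&A_1&24\ka-110&3{:}9+5+1;\ 5{:}7+3;\ 7{:}5&14/3,19/4^\dagger,11/2&\\
(A_5)''&G_2&\ka-2&3,7,11{:}1;\ 5,9{:}7&18/7,14/5,19/6&\\
A_4+A_2&A_1&15\ka-52&3{:}5+1;\ 5{:}7+3;\ 7{:}5;\ 9{:}3&7/2,19/5,13/3&\\
(A_5)'&A_1^2&\ka-5/2,\ 3\ka-8&3,7,11{:}1;\ 4,10{:}(2,1);\ 5,9{:}(1,3);\ 6{:}(2,3)&19/6,10/3&18/7,14/5\ (c)\\
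D_5&A_1^2&\ka-2,\ 2\ka-4&3,7,11,15{:}1;\ 5,11{:}(2,2);\ 9{:}(1,3)&7/3,12/5&19/8\ (d)\\
A_6&A_1&7\ka-16&3,11{:}1;\ 5,9,13{:}3;\ 7{:}5&7/3,18/7,19/7&\\
D_6&A_1&\ka-3/2&3,7,11,11,15,19{:}1;\ 6,10,16{:}2&7/4,19/10&18/11\ (c)\\
E_6(a_1)&T&3\ka/2-3&3,5,7,9,11,11,15,17{:}1;\ 5,9,13{:}1_1^*&9/4&19/9\ (d)\\
E_6&A_1&3\ka-4&3,11,15,23{:}1;\ 9,17{:}3&18/13,14/9,19/12&\\
E_7(a_1)&0&&3,7,11,11,15,17,19,23,27{:}1&14/11,19/14&\\
E_7&0&&3,11,15,19,23,27,35{:}1&18/19,19/18&\\\hline
\multicolumn{6}{c}{Type $E_8$}\\\hline
A_1&E_7&\ka-6&2{:}56;\ 3{:}1&20,24&31/2\ (a)\\
2A_1&B_6&\ka-9&2{:}64;\ 3{:}13+1&18,20&31/2\ (a)\\
3A_1&F_4A_1&\ka-9,\ \ka-27/2&2{:}(26,2);\ 3{:}(26,1)+1;\ 4{:}(1,2)&31/2,18&12,15\ (a)\\
A_2&E_6&\ka-6&3{:}27^*+1;\ 5{:}1&12,15&31/3\ (b)\\
4A_1&C_4&\ka-21/2&2{:}48;\ 3{:}27+1;\ 4{:}8&15,31/2&14\ (a)\\
A_2+2A_1&B_3A_1&\ka-9,\ 6\ka-70&2{:}(8,4);\ 3{:}(7,3)+(1,5)+1;\ 4{:}(8,2);\ 5{:}(1,3)&12,14&31/3,25/2\ (a)\\
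A_3&B_5&\ka-5&3,7{:}1;\ 4{:}32;\ 5{:}11&8,10&31/4\ (d)\\
A_2+3A_1&G_2A_1&2\ka-20,\ \ka-21/2&2{:}(14,2);\ 3{:}(27,1)+1;\ 4{:}(7,2);\ 5{:}(7,1)&12,12,25/2&31/3\ (a)\\
2A_2&G_2^2&\ka-8&3{:}(7,7)+1;\ 5{:}(7,1)+(1,7)&31/3,12&10\ (b)\\
D_4&F_4&\ka-3&3,11{:}1;\ 7{:}26&30/7,31/6,6&\\
2A_2+2A_1&B_2&3\ka-28&2{:}20;\ 3{:}14+5+1;\ 4{:}16;\ 5{:}10;\ 6{:}4&31/3,32/3&21/2\ (a)\\
A_4&A_4&\ka-5&3,5,7,9{:}1;\ 3,7{:}5^*;\ 5{:}10^*&20/3,15/2&31/5\ (b)\\
A_3+A_2+A_1&A_1^2&\ka-15/2,\ 24\ka-190&2{:}(2,5);\ 3{:}(1,9)+(1,5)+1;\ 4{:}(2,7);&8,19/2&31/4,25/3\ (a)\\*
&&&\quad5{:}(1,7)+(1,3);\ 6{:}(2,3);\ 7{:}(1,5)&&\\
D_4(a_1)+A_2&A_2&6\ka-45&3{:}27+1;\ 5{:}10^*;\ 7{:}8&31/4,25/3,9&\\
2A_3&B_2&2\ka-25/2&2,6,8{:}4;\ 3,7{:}5+1;\ 4{:}16;\ 5{:}10&15/2,31/4&20/3\ (a)\\
A_4+A_2&A_1^2&\ka-6,\ 15\ka-98&3{:}(2,6)+(1,5)+1;\ 5{:}(2,2)+(1,7)+(1,3);&20/3,7^\dagger,7&31/5\ (b)\\*
&&&\quad7{:}(2,4)+(1,5);\ 9{:}(1,3)&&\\
A_5&G_2A_1&\ka-4,\ \ka-9/2&3,7,11{:}1;\ 4,10{:}(1,2);\ 5,9{:}(7,1);\ 6{:}(7,2)&31/6,6&30/7,24/5\ (c)\\
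D_5&B_3&\ka-3&3,7,11,15{:}1;\ 5,11{:}8;\ 9{:}7&4,4&31/8\ (d)\\
A_4+A_3&A_1&10\ka-60&2,6,8{:}4;\ 3,7{:}5+1;\ 4{:}6;\ 4,6,10{:}2;\ 5,5,9{:}3&31/5,32/5&25/4\ (a)\\
A_6&A_1^2&\ka-4,\ 7\ka-28&3,11{:}(2,2)+1;\ 5,9,13{:}(1,3);\ 7{:}(2,4)+(1,5)&30/7,14/3&31/7\ (b)\\
E_6(a_1)&A_2&\ka-3&3,5,7,9,11,11,15,17{:}1;\ 5,9,13{:}3^*&24/7,15/4&31/9\ (d)\\
D_6&B_2&\ka-5/2&3,7,11,15,19{:}1;\ 6,10,16{:}4;\ 11{:}5&31/10,10/3&30/11\ (c)\\
E_6&G_2&\ka-2&3,11,15,23{:}1;\ 9,17{:}7&30/13,31/12,8/3&\\
A_7&A_1&4\ka-27/2&3,7,11,15{:}1;\ 4,6,10,12,16{:}2;\ 5,9,13{:}3;\ 8{:}4&15/4,31/8&24/7\ (c)\\
D_7&A_1&2\ka-9/2&3,7,11,15,19,23{:}1;\ 4,10,12,16,22{:}2;\ 13{:}3&18/7,31/12&30/13\ (c)\\
E_7(a_1)&A_1&\ka-2&3,7,11,11,15,17,19,23,27{:}1;\ 6,12,16,22{:}2&24/11,20/9&31/14\ (d)\\
E_7&A_1&\ka-3/2&3,11,15,19,23,27,35{:}1;\ 10,18,28{:}2&12/7,31/18&30/19\ (c)\\
E_8(a_4)&0&&3,5,7,9,11,11,15,15,15,17,19,19,23,23,27,29{:}1&31/15,15/7&\\
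E_8(a_2)&0&&3,7,11,15,17,19,23,23,27,29,35,39{:}1&20/13,31/20&\\
E_8(a_1)&0&&3,11,15,19,23,27,29,35,39,47{:}1&24/19,31/24&\\
E_8&0&&3,15,23,27,35,39,47,59{:}1&30/31,31/30&\\\hline
\end{longtable}
\end{landscape}

{\footnotesize
\begin{center}{\sc Table 2.} Auxiliary classical pairs.\end{center}
\begin{longtable}{M|M|M|M|M|M}
\g&f&\gn&\ka^\natural&R_n,\ n\ge2&\text{conformal }\ka\\\hline\endhead
A_1&(2)&0&&3{:}1&2/3,3/2\\
A_2&(21)&T&2\ka/3-1&2{:}1_1^*;\ 3{:}1&2,2,[3/2]\\
&(3)&0&&3,5{:}1&3/4,4/3\\
A_4&(21^3)&A_2T&\ka-1,\ 6\ka/5-3&2{:}3_1^*;\ 3{:}1&5/3,3,4,[5/2]\\
&(2^21)&A_1T&2\ka-3,\ 4\ka/5-2&2{:}2_1^*;\ 3{:}3+1&5/3,3,3,[5/2]\\
A_5&(21^4)&A_3T&\ka-1,\ 4\ka/3-4&2{:}4_1^*;\ 3{:}1&2,7/2,5,[3]\\
B_2&(2^21)&A_1&\ka-1/2&2{:}2;\ 3{:}1&1,1,5/2\\
&(31^2)&T&\ka-1&3{:}1_1^*+1&5/4,2\\
&(5)&0&&3,7{:}1&3/5,5/6\\
B_3&(2^21^3)&A_1^2&\ka-3/2,\ 2\ka-4&2{:}(2,3);\ 3{:}1&5/3,3,3,7/2\\
&(31^4)&A_1^2&\ka-1&3{:}(2,2)+1&5/3,7/4,3\\
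&(3^21)&T&3\ka-5&3{:}1_1^*+1_2^*+1;\ 5{:}1&7/4,5/2,[5/3]\\
&(51^2)&T&\ka-1&3,7{:}1;\ 5{:}1_1^*&7/6,3/2\\
B_5&(2^21^7)&A_1B_3&\ka-7/2,\ \ka-2&2{:}(2,7);\ 3{:}1&3,5,11/2,7\\
&(2^41^3)&B_2A_1&\ka-5/2,\ 2\ka-8&2{:}(4,3);\ 3{:}(5,1)+1&3,5,5,11/2\\
&(31^8)&D_4&\ka-1&3{:}8+1&11/4,3,5\\
&(3^21^5)&B_2T&\ka-2,\ 3\ka-9&3{:}5_1^*+1_2^*+1;\ 5{:}1&11/4,10/3,9/2,[3]\\
C_3&(21^4)&B_2&\ka-1/2&2{:}4;\ 3{:}1&4/3,3/2,7/2\\
&(2^21^2)&A_1T&\ka-1,\ 4\ka-6&2{:}2_1^*;\ 3{:}1_2^*+1&4/3,7/4,3,[3/2]\\
&(2^3)&A_1&8\ka-10&3{:}5+1&4/3,7/4,5/2\\
D_4&(2^21^4)&A_1^3&\ka-2&2{:}(2,2,2);\ 3{:}1&7/2,4,4\\\hline
\end{longtable}

\begin{center}{\sc Table 3.} Exceptional orbits with $\dim\mf i>1$ that have a conformal level.\\
The components of $f'$ follow the order of the simple factors in the row of $f_0$.\end{center}
\begin{longtable}{M|M|M|M|M|M|M}
\g&f&f_0&f'&\gn&\sf CL&\sf NCL\\\hline\endhead
G_2&G_2(a_1)&\tilde A_1&(2)&0&7/6,2&\\\hline
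F_4&C_3(a_1)&B_2&(2),0&A_1&13/6,3&\\
&F_4(a_3)&B_2&(2),(2)&0&13/6,3&\\\hline
E_6&A_2+A_1&A_2&(21),0&A_2T&9/2&\\
&2A_2+A_1&2A_2&A_1&A_1&13/3&\\
&D_4(a_1)&A_3&(31^2)&T^2&4&13/4\ (d)\\
&A_4+A_1&A_4&(2)&T&8/3&\\
&D_5(a_1)&D_4&(21)&T&9/4&\\
&E_6(a_3)&A_5&(2)&0&13/6&\\\hline
E_7&4A_1&(3A_1)''&A_1&C_3&19/2&\\
&A_2+A_1&A_2&(21^4)&A_3T&7,9&\\
&2A_2+A_1&2A_2&A_1,0&A_1^2&19/3&\\
&(A_3+A_1)''&A_3&0,(2)&B_3&14/3&\\
&(A_3+A_1)'&A_3&(2^21^3),0&A_1^3&6&14/3\ (a)\\
&A_3+2A_1&A_3&(2^21^3),(2)&A_1^2&&14/3\ (a)\\
&D_4(a_1)&A_3&(31^4),0&A_1^3&14/3,6&19/4\ (d)\\
&D_4(a_1)+A_1&A_3&(31^4),(2)&A_1^2&14/3&\\
&A_3+A_2&A_3&(3^21),0&A_1T&14/3&19/4\ (d)\\
&D_4+A_1&D_4&(21^4)&B_2&7/2&\\
&D_5(a_1)&D_4&(2^21^2)&A_1T&7/2&\\
&A_4+A_1&A_4&(21)&T^2&9/2&\\
&D_6(a_2)&(A_5)''&\tilde A_1&A_1&19/6&\\
&E_7(a_5)&(A_5)''&G_2(a_1)&0&19/6&\\
&E_6(a_3)&(A_5)'&(2),0&A_1&19/6&\\
&D_6(a_1)&D_5&0,(2)&A_1&7/3&\\
&E_7(a_2)&E_6&(2)&0&14/9&\\\hline
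E_8&A_2+A_1&A_2&A_1&A_5&15&\\
&2A_2+A_1&2A_2&A_1,0&A_1G_2&31/3&\\
&A_3+A_1&A_3&(2^21^7)&A_1B_3&&8,10\ (a)\\
&A_3+2A_1&A_3&(2^41^3)&B_2A_1&10&8\ (a)\\
&D_4(a_1)&A_3&(31^8)&D_4&8,10&31/4\ (d)\\
&D_4(a_1)+A_1&A_3&(32^21^4)&A_1^3&10&\\
&A_3+A_2&A_3&(3^21^5)&B_2T&8&31/4\ (d)\\
&A_4+A_1&A_4&(21^3)&A_2T&15/2&20/3\ (a)\\
&A_4+2A_1&A_4&(2^21)&A_1T&15/2&20/3\ (a)\\
&A_4+A_2+A_1&A_4+A_2&(2),0&A_1&20/3&\\
&D_6(a_2)&D_4&B_2&A_1^2&31/6,6&\\
&E_6(a_3)&A_5&0,(2)&G_2&31/6,6&\\
&E_7(a_5)&A_5&G_2(a_1),0&A_1&31/6,6&\\
&E_8(a_7)&A_5&G_2(a_1),(2)&0&31/6,6&\\
&A_6+A_1&A_6&(2),0&A_1&14/3&\\
&E_8(b_6)&E_6(a_1)&(3)&0&15/4&\\
&E_8(a_6)&D_6&(5)&0&31/10,10/3&\\
&E_7(a_2)&E_6&\tilde A_1&A_1&8/3^\dagger&\\
&E_8(a_5)&D_7&(2)&0&31/12&\\\hline
\end{longtable}}

The remaining 27 orbits have no conformal level. We write them as $f=[f_0;f']$.
\begin{itemize}\small\raggedright
\item[$F_4$:] $\tilde A_2+A_1=[\tilde A_2;A_1]$, $F_4(a_2)=[C_3;(2)]$.
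\item[$E_6$:] $A_3+A_1=[A_3;(2^21)]$.
\item[$E_7$:] $A_5+A_1=[(A_5)'';A_1]$, $D_5(a_1)+A_1=[D_4;(2^3)]$, $D_5+A_1=[D_5;(2),0]$, $E_7(a_4)=[D_5;(2),(2)]$, $E_7(a_3)=[D_6;(2)]$.
\item[$E_8$:] $D_4+A_1=[D_4;A_1]$, $D_5(a_1)=[D_4;\tilde A_1]$, $D_5(a_1)+A_1=[D_4;A_1+\tilde A_1]$, $D_4+A_2=[D_4;A_2]$, $D_5(a_1)+A_2=[D_4;A_2+\tilde A_1]$, $E_6(a_3)+A_1=[D_4;\tilde A_2+A_1]$, $A_5+A_1=[A_5;A_1,0]$, $D_5+A_1=[D_5;(2^21^3)]$, $D_6(a_1)=[D_5;(31^4)]$, $E_7(a_4)=[D_5;(32^2)]$, $D_5+A_2=[D_5;(3^21)]$, $D_7(a_2)=[D_5;(51^2)]$, $E_6(a_1)+A_1=[E_6(a_1);(21)]$, $E_7(a_3)=[D_6;(2^21)]$, $D_7(a_1)=[D_6;(31^2)]$, $E_6+A_1=[E_6;A_1]$, $E_8(b_5)=[E_6;G_2(a_1)]$, $E_8(b_4)=[E_7(a_1);(2)]$, $E_8(a_3)=[E_7;(2)]$.
\end{itemize}

\end{document}
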